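\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{{\bf 1}}
\newcommand{\F}{{\cal F}}

\title{Complete signed graphs with maximal index\\ and many negative edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghorbani and Majidi found the complete signed graphs of maximal index with $n$ vertices and $m\le n^2/4$ negative edges. We treat the remaining range. For sufficiently large $n$ and every $m>n^2/4$, we prove that the positive edges of an extremal signed graph form one of at most six explicit graphs. For all $n$, we give a sharp upper bound on the index which is always within $2$ of the maximum. At $m=n(3n-2)/8$, the graphs attaining the bound change from two equal cliques to a single clique.

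\vspace{5mm}
\noindent{\bf AMS Mathematics Subject Classification:} 05C50, 05C22
\end{abstract}

\section{Introduction}

A {\em complete signed graph} is a complete graph in which every edge is declared positive or negative. We describe it by the spanning graph $G$ of its {\em positive} edges. Its adjacency matrix is then
$$S(G)=2A(G)-J+I,$$
where $A(G)$ is the usual adjacency matrix of $G$ and $J$ is the all ones matrix. Its {\em index} $\rho(G)$ is the largest eigenvalue of $S(G)$. Throughout, $n$ is the order, $m$ is the number of negative edges, and $e=\binom n2-m$ is the size of $G$. A graph with fewer than $n$ vertices is completed by isolated vertices when we speak of its index.

Koledin and Stani\'c \cite{ks} asked for the maximum index when $n$ and $m$ are given, and conjectured the answer for $m\le\lfloor n^2/4\rfloor$. After a partial result in \cite{adhm}, Ghorbani and Majidi \cite{gm} proved a corrected form of the conjecture: the negative edges form a spanning complete bipartite graph with a star added or removed. Later papers prescribe the type of the graph of negative edges, for instance a tree \cite{gm2,llm}, a unicyclic graph \cite{khjm}, a bicyclic graph \cite{fcy}, or a $K_{2,2}$-minor free graph \cite{ql}. We know of no earlier solution for $m>\lfloor n^2/4\rfloor$, that is, for $e<\lfloor(n-1)^2/4\rfloor$.

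This range is the subject of the present paper. It contains the problem of Brualdi and Hoffman \cite{bh} as the limiting case of fixed $e$ and $n\to\infty$. For $s=\binom q2+t$ with $0\le t<q$, the {\em quasi-complete graph} $Q_s$ consists of $K_q$ and, if $t>0$, one more vertex of degree $t$. Rowlinson \cite{r} proved that, up to isolated vertices, $Q_s$ is the unique graph of size $s$ with the largest adjacency spectral radius.

\begin{definition}\label{def}\rm
Let $1\le e<\lfloor(n-1)^2/4\rfloor$, and write $e=\binom d2+t$ with $0\le t<d$. Put $h=1+\lfloor\sqrt{4e+1}\rfloor$, and let $p_0$ be the largest integer $p\le h$ with $\binom p2+\binom{h-p}2\le e$. The family ${\cal G}_{n,e}$ consists of those of the following graphs which exist and fit on $n$ vertices:
\begin{itemize}
\item[(i)] $Q_e$;
\item[(ii)] $K_d\cup K_{1,t}$, replaced by $K_d\cup K_3$ if $t=3$;
\item[(iii)] $K_p\cup Q_{e-\binom p2}$, where $p\in\{\lceil h/2\rceil,\ \lceil h/2\rceil+1,\ p_0,\ p_0+1\}$.
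\end{itemize}
\end{definition}

Our main result covers, for large $n$, all nontrivial values of $m$ not treated in \cite{gm}.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and $\lfloor n^2/4\rfloor<m<\binom n2$. If a complete signed graph has the maximum index among those with $n$ vertices and $m$ negative edges, then its graph of positive edges belongs to ${\cal G}_{n,e}$.
\end{theorem}

Thus the maximum and all extremal graphs are found by comparing at most six explicit graphs, whose characteristic equations are supplied by Lemma~\ref{lem:det}. We do not compute $n_0$. Some lower bound on $n$ is necessary, since the conclusion fails for $n=20$ (Remark~\ref{rem}). For small $n$ we do not determine the extremal graphs in general, but the next result holds for every order.

\begin{theorem}\label{thm:bound}
Let $\lfloor n^2/4\rfloor<m<\binom n2$, let $k\ge2$ be the real number with $\binom k2=e$, and put
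$$B=\begin{cases}\sqrt{4e+1}&\text{if } k\ge n/2,\\[1mm]
k-\frac n2+\sqrt{(\frac n2-1)^2+k(n-k)}&\text{if } k\le n/2.\end{cases}$$
Every graph $G$ of order $n$ and size $e$ has $\rho(G)\le B$. Equality holds if and only if, apart from isolated vertices, either $k\ge n/2$ and $G$ consists of two disjoint cliques of equal order, or $k\le n/2$ and $G$ is a clique. Moreover, the maximum of $\rho(G)$ always exceeds $B-2$.
\end{theorem}

The value $k=n/2$ corresponds to $m=n(3n-2)/8$. We prove Theorem~\ref{thm:bound} in Section~\ref{sec:index} and Theorem~\ref{thm:main} in Section~\ref{sec:graphs}.

\section{The value of the maximal index}\label{sec:index}

For a real number $\rho>1$, we write
$$\lambda=(\rho+1)/2,\qquad \ell=\lambda-1,\qquad L=\lambda\ell.$$
Then $\rho I-S(G)=2(\ell I-A(G)+J/2)$, and $s(s-1)-L=(s-\lambda)(s+\ell)$ for every $s$.

A {\em threshold graph} is built by repeatedly adding an isolated vertex (letter $X$) or a dominating vertex (letter $Y$). We read its word from left to right. The {\em state} $(u,v)$ starts at $(1,1/\ell)$ and changes by
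$$X:(u,v)\mapsto(u+v,v),\qquad Y:(u,v)\mapsto(u,v-u/L).$$
Recurrences for characteristic polynomials of threshold graphs are well known (see \cite{f}). We need the following version.

\begin{lemma}\label{lem:det}
If the threshold graphs $F_1,F_2$, possibly without vertices, have final states $(u_1,v_1)$ and $(u_2,v_2)$, then $\det(\rho I-S(F_1\cup F_2))$ is a positive multiple of $u_1v_2+u_2v_1$.
\end{lemma}
\begin{proof}
For a graph with adjacency matrix $A$, let $P=\det(\ell I-A)$ and $P^*=\det(\ell I-A+J)$. Then $P^*-P=\1^\top{\rm adj}(\ell I-A)\1$. Hence, for a disjoint union of two graphs,
$$\det(\ell I-A+sJ)=P_1P_2+s(P_1^*-P_1)P_2+sP_1(P_2^*-P_2).$$
So adding an isolated vertex changes $(P^*,P)$ to $(\ell P^*+P,\ell P)$. Adding a dominating vertex changes it to $(\lambda P^*,\lambda P-P^*)$, by expansion along the new row and column. By induction, the state is a positive multiple of $(P^*,P/\ell)$. Now take $s=1/2$.
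\end{proof}

For $K_p\cup K_q$ with $n-p-q$ isolated vertices, the determinant therefore has the sign of
\begin{equation}\label{eq:two}
L(2\lambda-p-q)-(n-p-q)(p-\lambda)(\lambda-q).
\end{equation}
For $q=0$ this is $\lambda f_p$, where
$$f_p=p(p-1)-(p-\lambda)(n+2\ell).$$
For real $p$ with $1<p<n$, this quadratic in $\rho$ is negative at $\rho=1$. For $\rho>1$ it has the sign of $\rho-\beta(p)$, where
$$\beta(p)=p-n/2+\sqrt{(n/2-1)^2+p(n-p)}.$$
In particular, $\rho(K_p)=\beta(p)$ when $p$ is an integer.

From now on $1\le e<\lfloor(n-1)^2/4\rfloor$. Call a graph {\em maximal} if it has the largest index among the graphs of order $n$ with {\em at most} $e$ edges. Let $G$ be maximal and $\rho=\rho(G)$. For every graph $G'$ of order $n$ with at most $e$ edges and every nonzero vector $\eta$,
$$\F(G',\eta):=\eta^\top(S(G')-\rho I)\eta\le0,$$
with equality only if $G'$ is maximal and $\eta$ is an eigenvector for $\rho$. {\em Switching} at a vertex, which interchanges its neighbors and non-neighbors, preserves the index.

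The number $h$ of Definition~\ref{def} is the largest total order of two disjoint cliques with at most $e$ edges, and $3\le h\le n-1$. Two such cliques give a principal submatrix similar to $J_h-I_h$. Hence
\begin{equation}\label{eq:low}
\rho\ge h-1>\sqrt{4e+1}-1,\qquad\text{and so}\qquad e<\lambda^2.
\end{equation}
Choose an eigenvector $\xi$ of $S(G)$ for $\rho$ with $\1^\top\xi=2\ell c\ge0$, and put $x_i=|\xi_i|$. Then
\begin{equation}\label{eq:eig}
A(G)\xi=\ell(\xi+c\1).
\end{equation}
The next lemma uses edge relocation, as in \cite{bh,ks}.

\begin{lemma}\label{lem:str}
Every maximal graph has exactly $e$ edges. Moreover, $G=G_1\cup G_2\cup rK_1$, where $G_1,G_2$ are connected threshold graphs of order at most $(n+1)/2$, and $\xi$ is positive on $G_1$, negative on $G_2$, and equal to $-c$ elsewhere. We allow $G_2=K_1$. If $i,j$ lie in the same component and $x_i\ge x_j$, then $N(j)\setminus\{i\}\subseteq N(i)$.
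\end{lemma}
\begin{proof}
Suppose that $G$ has fewer than $e$ edges. Call a pair $ij$ bad if it is an edge with $\xi_i\xi_j\le0$ or a non-edge with $\xi_i\xi_j\ge0$. Changing a bad pair does not decrease $\F(G,\xi)$, so $\xi$ remains an eigenvector. This forces $\xi_i=\xi_j=0$. A bad pair $ij$ exists, since $G$ is not covered by two cliques. But then every pair containing $i$ is bad, and $\xi=0$, a contradiction.

Thus all maximal graphs have $e$ edges. It follows that $\xi_i\xi_j>0$ for every edge, as otherwise the edge could be deleted. Also, all degrees are at most $(n-1)/2$, as otherwise switching would reduce the size.

Suppose that $\xi_i\xi_j>0$, $x_i\ge x_j$, and $w\ne i$ is adjacent to $j$ but not to $i$. Replacing $wj$ by $wi$ does not decrease $\F(G,\xi)$, but it destroys the eigenvalue equation at $i$, which is impossible. So the positive vertices and the negative vertices each induce a graph with nested neighborhoods, that is, a threshold graph. In each of them, a vertex with largest $x_i$ is adjacent to all other non-isolated vertices.

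By \eqref{eq:eig}, isolated vertices have entry $-c$. Hence the positive vertices induce a connected graph $G_1$, and the degree bound shows that it is not spanning. A negative vertex exists: this is clear if $c=0$, and if $c>0$ every vertex outside $G_1$ is negative. Let $G_2$ be the component of a vertex with smallest $\xi_i$.
\end{proof}

Let $n_i$ and $e_i$ be the order and size of $G_i$, and let $d_j$ be the degree of the vertex $j$. Let $a$ and $b$ be the maxima of $x$ on $G_1$ and $G_2$. Equation \eqref{eq:eig} at the dominating vertices, together with $\1^\top\xi=2\ell c$, gives
\begin{equation}\label{eq:sums}
\sum_{G_1}x_i=\lambda a+\ell c,\qquad \sum_{G_2}x_i=\lambda b-\ell c,\qquad \lambda(a-b)=rc.
\end{equation}
Summing \eqref{eq:eig} over each component now gives
\begin{equation}\label{eq:size}
2e_1=L+\frac{\ell(\ell+n_1)c}a+\sigma_1,\qquad
2e_2=L-\frac{\ell(\ell+n_2)c}b+\sigma_2,
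\end{equation}
where $\sigma_1=\sum_{G_1}d_i(1-x_i/a)\ge0$ and $\sigma_2=\sum_{G_2}d_i(1-x_i/b)\ge0$.

\begin{lemma}\label{lem:move}
Let $w\in V(G_2)$ have $x_w=b$, let $\delta=n_1-n_2+1$, and let $E$ be a set of edges of $G_2-w$.
\begin{itemize}
\item[\rm(i)] If $|E|\le r$, then $\sum_{ij\in E}x_ix_j\ge|E|c\,(b+|E|c/\rho)$.
\item[\rm(ii)] If $|E|\ge\delta$, then $\sum_{ij\in E}x_ix_j\ge rcb$.
\item[\rm(iii)] We have $\delta\ge0$, and $\delta=0$ implies $rc=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Delete $E$, join $w$ to $s$ of the $r$ isolated vertices, and change $\xi_w$ to $-b-2sc/\rho$. The value of $\F$ becomes
$$4sc(b+sc/\rho)-4\sum_{ij\in E}x_ix_j.$$
Taking $s=|E|$ proves (i). If $s=r$, switching at $w$ gives a graph with the same index and $e-|E|+\delta$ edges, which proves (ii). If $\delta\le0$ and $E=\emptyset$, this last graph is maximal. So $\delta=0$ by Lemma~\ref{lem:str}, and $rc=0$ by (ii).
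\end{proof}

When $c>0$, we normally scale $\xi$ so that $c=1$ and put
$$\Psi=\sum_{G_1}(x_i+1),\qquad \Phi=\sum_{G_2}(x_i-1).$$
Then
\begin{equation}\label{eq:n}
n+2\ell=\Psi-\Phi,\qquad \lambda b=\ell+n_2+\Phi.
\end{equation}
The number $\Phi$ is a value of the walk generating function of $G_2$. Such functions are also used to compare threshold graphs in \cite{st}. Our estimate of $\Phi$ adapts Stanley's argument \cite{s}. We also use de Caen's inequality \cite{dc}: a graph with $N\ge2$ vertices and $s$ edges satisfies $\sum d_i^2\le s\big(2s/(N-1)+N-2\big)$.

\begin{lemma}\label{lem:est}
Suppose that $c=1$ and $2e_2<L$. For every integer $N\ge\max(n_2,2)$,
$$\Psi\ge\frac{2e_1(\ell+n_1)}{2e_1-L},\qquad
0\le\Phi\le\frac{2\lambda e_2+\sum_{G_2}d_i^2}{L-2e_2}\le\frac{e_2\big(2\ell+N+\frac{2e_2}{N-1}\big)}{L-2e_2}.$$
\end{lemma}
\begin{proof}
We have $\Psi=\lambda a+\ell+n_1$ by \eqref{eq:sums}, and $a\ge\ell(\ell+n_1)/(2e_1-L)$ by \eqref{eq:size}. This gives the first bound. On $G_2$, put $A=A(G_2)$ and $\alpha=x-\1=Ax/\ell\ge0$, so that $A\alpha=\ell\alpha-A\1$. Each entry of $(A^2+A)\1$ is the degree sum of a closed neighborhood, and so is at most $2e_2$. Hence
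$$2e_2\Phi\ge\1^\top(A^2+A)\alpha=L\Phi-2\lambda e_2-\sum_{G_2}d_i^2.$$
Finally, apply de Caen's inequality to $G_2\cup(N-n_2)K_1$.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $1<\lambda<p\le k$ and $N\ge p$ be real numbers with $\binom k2\le L$. Put $e_1=\binom p2$ and $e_2=\binom k2-\binom p2$. Then
$$\frac{2e_1(\ell+N)}{2e_1-L}-\frac{e_2\big(2\ell+N+\frac{2e_2}{N-1}\big)}{L-2e_2}
\ge\frac{k(k-1)}{k-\lambda}+\frac{(k-p)(k-p+1)}{p-1}+N-p.$$
\end{lemma}
\begin{proof}
Let $D=2e_1-L=(p-\lambda)(p+\ell)$. Then $L-2e_2\ge D$, $2e_1-e_2\ge D$, and
$$2\ell+p+\frac{2e_2}{N-1}\le2\ell+\frac{2L}{p-1}=\frac{2\ell(p+\ell)}{p-1}.$$
So the left side of the assertion is at least
$$\frac{p(p-1)}{p-\lambda}-\frac{(k-p)(k+p-1)\ell}{(p-1)(p-\lambda)}+N-p.$$
Since $(k-\lambda)(k+\ell)\le L$, we also have
$$\frac{p(p-1)}{p-\lambda}-\frac{k(k-1)}{k-\lambda}
=(k-p)\Big(\frac L{(p-\lambda)(k-\lambda)}-1\Big)\ge(k-p)\frac{k+\ell-p+\lambda}{p-\lambda}.$$
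The identity $(p-1)(k+\ell-p+\lambda)-(k+p-1)\ell=(p-\lambda)(k-p+1)$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bound}]
At the point $\rho=\sqrt{4e+1}$ we have $L=e$, $k>\lambda$, and $f_k=(k-\lambda)(2k-n)$. Therefore $B=\max\{\sqrt{4e+1},\beta(k)\}$, and the two terms are equal only if $k=n/2$.

Let $G$ be maximal. For the upper bound and its equality case, we may assume that $\rho\ge\sqrt{4e+1}$, that is, $e\le L$. If $c=0$, then \eqref{eq:size} gives $e=L$ and $\sigma_1=\sigma_2=0$. So $x$ is constant on each $G_i$, and $G_i$ is $\ell$-regular with a dominating vertex. Thus $G_1\cong G_2\cong K_\lambda$ and $\rho=\sqrt{4e+1}$.

Now let $c=1$ and write $e_1=\binom p2$ with real $p$. By \eqref{eq:size}, $n_1\ge p>\lambda$, and hence $2e_2<L$. If $n_2>n_1$, then Lemma~\ref{lem:move}\,(iii) and \eqref{eq:sums} give $n_2=n_1+1$ and $a=b$. In that case
$$2(e-L)\ge\sigma_2-\frac\ell b\ge\sum_{G_2}\Big(1-\frac{x_i}b\Big)-\frac\ell b=n_2-\lambda>0,$$
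a contradiction. So we can apply Lemmas~\ref{lem:est} and \ref{lem:alg} with $N=n_1$. By \eqref{eq:n} they give $f_k\le0$, that is, $\rho\le\beta(k)$. Equality requires $n_1=p=k$, and then $G$ is $K_k$ with isolated vertices.

Conversely, two equal cliques of total size $e$ have index at least $\sqrt{4e+1}$, and $\rho(K_k)=\beta(k)$. The last assertion follows from \eqref{eq:low} and from $\rho\ge\beta(\lfloor k\rfloor)>\beta(k)-2$, which holds because $\beta'\le2$ on $[1,n]$.
\end{proof}

\section{The graphs attaining the maximal index}\label{sec:graphs}

We keep the notation of Section~\ref{sec:index} and assume that $\lambda>2$. Consider a word of an induced threshold subgraph of $G$. The matrix $\rho I-S(G)$ is positive semidefinite, so Lemma~\ref{lem:det} with $F_2$ empty shows that every state satisfies $u/\ell+v\ge0$. By induction, $u>0$ in every state. The number $z=Lv/u$ starts at $\lambda$, decreases by $1$ under $Y$, and does not increase under $X$. Thus every state satisfies
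\begin{equation}\label{eq:z}
u>0,\qquad|z|\le\lambda.
\end{equation}
We choose the words of $G_1$ and $G_2$ to begin and end with $Y$. The next proof is a rearrangement in the spirit of \cite{ak,r}.

\begin{lemma}\label{lem:word}
The words of $G_1$ and $G_2$ contain neither $YX^iY^jXY^i$ nor its reverse as a block of consecutive letters, for any $i\ge1$ and $j\ge0$. Consequently, if one of these graphs is not quasi-complete, then at least a fifth of its vertices belong to the independent set given by the letters $X$.
\end{lemma}
\begin{proof}
Replace a block $Z=YX^iY^jXY^i$ by $\hat Z=X^iY^{i+j+1}X$. Both blocks have the same letters, and both have $i(i+j+1)$ pairs in which an $X$ precedes a $Y$. So the order and size are unchanged. Let $(u,v)$ be the state before the block. Let $(u',v')$ and $(\hat u,\hat v)$ be the states after $Z$ and $\hat Z$, and let $\tilde u$ be the first coordinate after $YX^i$. Applying the two maps gives
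$$\hat u-u'=-\frac i{L^2}\big(ju+(i+1)Lv\big),\qquad
\hat v-v'=-\frac i{L^2}\big((i+j+1)u+j\tilde u\big).$$
Therefore
\begin{equation}\label{eq:wr}
u'\hat v-v'\hat u=-\frac i{L^2}\Big((i+1)(uu'-Lvv')+ju(u'-v')+j\tilde uu'\Big).
\end{equation}
By \eqref{eq:z} and $z'\le z-2$, we have $zz'<L$ and $z'<L$. These say that $uu'>Lvv'$ and $u'>v'$, so \eqref{eq:wr} is negative.

The maps $X$ and $Y$ have determinant $1$. Hence the old and new final states of the component, say $(u_1,v_1)$ and $(\hat u_1,\hat v_1)$, satisfy $u_1\hat v_1-v_1\hat u_1<0$. The rest of $G$ is a threshold graph whose final state satisfies $u_1v_2+u_2v_1=0$. Thus
$$\hat u_1v_2+u_2\hat v_1=\frac{u_2}{u_1}(u_1\hat v_1-v_1\hat u_1)<0.$$
By Lemma~\ref{lem:det}, the new graph has an eigenvalue greater than $\rho$, a contradiction.

For the reversed block, note that the reflection ${\bf s}=(u,v)\mapsto\bar{\bf s}=(u,-v)$ conjugates each of $X,Y$ to its inverse and preserves \eqref{eq:z}. If $Z^{\rm rev}$ takes $\bf s$ to ${\bf s}'$, then $Z$ takes $\bar{\bf s}'$ to $\bar{\bf s}$. So \eqref{eq:wr} gives $\det({\bf s}',\hat Z^{\rm rev}{\bf s})=\det(\bar{\bf s},\hat Z\bar{\bf s}')<0$, and the same contradiction follows.

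A word with at most one $X$ gives a quasi-complete graph. Suppose that there are at least two, and consider a maximal run of letters $Y$. Since $YXY^jXY$ does not occur, there are at least two letters $X$ on one side of the run, say on its left. The run is then preceded by some $YX^iY^jX$, so its length is less than $i$. This $X^i$ lies in one of the two nearest runs of $X$ on that side. Each run of $X$ is used in this way at most four times, so there are at most four times as many letters $Y$ as letters $X$.
\end{proof}

Suppose now that Theorem~\ref{thm:main} is false, and take a sequence of maximal graphs $G\notin{\cal G}_{n,e}$ with $n\to\infty$. We pass to subsequences freely. All assertions below concern sufficiently late terms of the sequence.

For a fixed graph $G_0$ with adjacency spectral radius $\mu$, we have $\rho(G_0)\to2\mu+1$ as $n\to\infty$. Indeed, $\rho(G_0)\le2\mu+1$ because $J$ is positive semidefinite. For the lower bound, extend a Perron vector by a constant on the added vertices so that its sum is zero. Hence, if $e$ were bounded, Rowlinson's theorem would give $G=Q_e$.

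We may therefore assume that $e\to\infty$, and so $\lambda\to\infty$. Write $e_1=\binom p2$ and $e=\binom k2$ with real $p,k$. By \eqref{eq:low} and \eqref{eq:size},
$$\lambda\le p\le k\le\sqrt2\,\lambda+1.$$

\begin{lemma}\label{lem:G1}
The graph $G_1$ is quasi-complete. In particular, $n_1=\lceil p\rceil$ and $n_2\le p+2$.
\end{lemma}
\begin{proof}
In this proof, scale $\xi$ so that $a=1$. Let $P=\lfloor p\rfloor$ and $s_1=\lambda+\ell c$. Replace $G_1$ by $K_P\cup(n_1-P)K_1$, with entries $s_1/P$ on the clique and $0$ on the other $n_1-P$ vertices. The sum of the entries is unchanged, so $\F$ becomes
$$2(1-\lambda/P)s_1^2-2\ell cs_1=2\lambda s_1(1-s_1/P).$$
Hence $P\le s_1$, and $2e_1-L=(p-\lambda)(p+\ell)\le(\ell c+1)(p+\ell)$. By \eqref{eq:size}, $\sigma_1\le p+\ell=O(\lambda)$.

Suppose that $G_1$ is not quasi-complete. Let $U$ be the set of its vertices with letter $X$, so that $|U|\ge\lambda/5$, and let $s=\sum_Ux_i$. By \eqref{eq:eig} and \eqref{eq:sums}, every $i\in V(G_1)$ satisfies $d_i\ge\ell x_i$, and $\lambda(1-x_i)$ is the sum of the entries of its non-neighbors in $G_1$. Thus $\sigma_1\ge\ell s(s-1)/\lambda$, and $s=O(\sqrt\lambda)$. The first vertex $w$ of the word has $U$ as its set of non-neighbors in $G_1$, so $x_w=1-o(1)$.

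Choose $i\in U$ with the smallest entry. It also has the smallest degree in $U$, so $d_i(|U|-s)\le\sigma_1$ and $d_i=O(1)$. Delete the edges at $i$, set its entry to zero, and join $w$ to $d_i$ other vertices of $U$. Then
$$\F\ge4d_ix_wx_i-\rho x_i^2\ge(4\ell x_w-\rho)x_i^2>0,$$
a contradiction. The bound on $n_2$ follows from Lemma~\ref{lem:move}\,(iii).
\end{proof}

\begin{lemma}\label{lem:cases}
One of the following holds:
\begin{itemize}
\item[\rm(I)] $e_2=o(\lambda^2)$;
\item[\rm(II)] $2e_1\sim2e_2\sim\lambda^2$, $n\le(2\sqrt2+o(1))\lambda$, and $G_2$ is quasi-complete.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p/\lambda\to\pi$ and $k/\lambda\to\kappa$, so that $1\le\pi\le\kappa\le\sqrt2$ and $2e_2/\lambda^2\to\varepsilon:=\kappa^2-\pi^2$. If $\varepsilon=0$, then (I) holds. Suppose that $\varepsilon>0$. Comparison with $K_{\lfloor k\rfloor}$ gives $f_{\lfloor k\rfloor}\ge0$, and so
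\begin{equation}\label{eq:nup}
\frac{n+2\ell}\lambda\le\frac{\kappa^2}{\kappa-1}+o(1).
\end{equation}

Assume that $\varepsilon<1$. Then $c>0$ by \eqref{eq:size}, and we apply \eqref{eq:n} and Lemma~\ref{lem:est} with $N=n_1+1$. If $\pi=1$, they show that $(n+2\ell)/\lambda\to\infty$. If $\pi>1$, they give
$$\liminf\frac{n+2\ell}\lambda\ge\frac{\pi^2}{\pi-1}-\frac{\varepsilon(2+\pi+\varepsilon/\pi)}{2(1-\varepsilon)}
\ge\frac{\kappa^2}{\kappa-1}+\frac{(\kappa-\pi)^2}\pi.$$
The last inequality is the limit of Lemma~\ref{lem:alg} with $p=N=\pi\lambda$ and $k=\kappa\ell$. Both outcomes contradict \eqref{eq:nup}.

Hence $\pi=1$ and $\kappa=\sqrt2$, and \eqref{eq:nup} is the required bound on $n$. Since $n_2\le p+2$, the edge density of $G_2$ tends to $1$. So $G_2$ is quasi-complete by Lemma~\ref{lem:word}.
\end{proof}

\begin{lemma}\label{lem:star}
In case {\rm(I)}, we have $c>0$ and $r\ge1$, and $G_2$ is a single vertex, a star, or a triangle.
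\end{lemma}
\begin{proof}
By \eqref{eq:size} we may take $c=1$. Lemma~\ref{lem:est} and \eqref{eq:n} give
\begin{equation}\label{eq:b}
\Phi\le(1+o(1))\frac{e_2(2\lambda+n_1)}{\lambda^2}=o(\lambda),\qquad b=1+\frac{n_2-1+\Phi}\lambda=O(1).
\end{equation}
Let $w$ and $\delta$ be as in Lemma~\ref{lem:move}, and let $s=e_2-n_2+1$ be the size of $G_2-w$. If $s>0$, let $\theta$ be the average of $x_ix_j$ over the edges of $G_2-w$.

A vertex of degree $d_i'\ge1$ in $G_2-w$ satisfies $0\le x_i-1\le bd_i/\ell\le2bd_i'/\ell$. In particular,
\begin{equation}\label{eq:th1}
\theta=1+o(1)\quad\text{if }s=o(\lambda).
\end{equation}
From $(b-x_i)(b-x_j)\ge0$ we get $x_ix_j\le b+\frac b{b-1}(x_i-1)(x_j-1)$. The sum of $d_i'd_j'$ over the edges of $G_2-w$ is at most $2s^2$, and $b-1\ge(n_2-1)/\lambda\ge\sqrt s/\lambda$. Hence
\begin{equation}\label{eq:th2}
\theta\le b+\frac{8b^3s}{(b-1)\ell^2}=b+o(1).
\end{equation}
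We shall apply Lemma~\ref{lem:move} to the edges with the smallest products $x_ix_j$.

\smallskip
{\em Suppose first that $r/\lambda$ is bounded away from zero.} If $s=0$ we are done, so let $s>0$. Lemma~\ref{lem:move}\,(i) gives $\theta\ge b+\min(s,r)/\rho$. By \eqref{eq:th2}, $s=o(\lambda)$. Then \eqref{eq:th1} and \eqref{eq:b} give $n_2=o(\lambda)$, so $t:=e_2=o(\lambda)$.

If $G_2$ is not a triangle, then $n_2\ge4$, and $G_2$ has at least $s(n_2-3)\ge t/4$ pairs of disjoint edges. So $\sum_{G_2}d_i^2\le t(t+1)-t/2$, and Lemma~\ref{lem:est} gives
$$(L-2t)\Phi\le t(2\lambda+t+1)-t/2.$$
On $G_2\cup rK_1$ we have $(\ell I-A)x=\ell\1$, and $\ell I-A$ is positive definite. By the proof of Lemma~\ref{lem:det}, the final state of this graph is positive and satisfies
$$u/v=\ell P^*/P=\ell+\1^\top x=\ell+n-n_1+\Phi.$$
Replace this graph by $K_{1,t}$ with isolated vertices. The word $X^tYX^{n-n_1-t-1}$ has a positive final state with $u/v=\ell+n-n_1+\Phi'$, where $\Phi'=t(2\ell+t+1)/(\ell^2-t)$. Now
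$$(L-2t)\Phi'=t(2\lambda+t+1)-\frac{t(t-1)(\ell+t)}{\ell^2-t}=t(2\lambda+t+1)-o(t).$$
So $\Phi'>\Phi$, and the replacement decreases $v/u$. By Lemma~\ref{lem:det} and \eqref{eq:z}, the determinant becomes negative, a contradiction.

\smallskip
{\em Suppose next that $r=o(\lambda)$.} By \eqref{eq:sums} and \eqref{eq:size},
$$b+o(1)=a\ge\ell/(p-\lambda)\ge1+\sqrt2-o(1).$$
Together with \eqref{eq:b} and $n_2\le p+2$, this yields
$$n_1\sim n_2\sim\sqrt2\,\lambda,\qquad n\sim2\sqrt2\,\lambda,\qquad b\to1+\sqrt2.$$

We now sharpen \eqref{eq:low}. Write $2\lambda=g+\varphi$, with $g$ an integer and $0\le\varphi<1$. Two nearly equal cliques of total order $g+1$ have index at least $g>\rho$, and their size is $L+(1-\varphi)\lambda+O(1)$. By \eqref{eq:two}, two cliques of orders $g/2\pm y$ also have index greater than $\rho$ if $(n-g)(y^2-\varphi^2/4)>L\varphi$. For the least such positive $y\in g/2+\mathbb Z$, their size is
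$$L-\varphi\lambda+y^2+O(1)=L+\Big(\frac1{2\sqrt2-2}-1\Big)\varphi\lambda+o(\lambda).$$
Both sizes must exceed $e$. Therefore
$$e-L\le\big(\min(1-\varphi,\,0.21\varphi)+o(1)\big)\lambda\le0.18\lambda.$$
By \eqref{eq:n}, Lemma~\ref{lem:est} and \eqref{eq:b},
\begin{align*}
n-2n_1&\ge\frac{2(\ell+n_1)(L-e_1)}{2e_1-L}-\Phi\\
&\ge\frac{(2+2\sqrt2)(e_2-0.18\lambda)-(2+\sqrt2+o(1))e_2}\lambda
\ge\frac{1.4e_2}\lambda-0.87.
\end{align*}
Since $e_2\ge s+1.4\lambda$, we obtain
\begin{equation}\label{eq:room}
r-\delta=n-2n_1-1>s/\lambda.
\end{equation}
In particular, $r\ge1$.

Suppose that $s>0$. Lemma~\ref{lem:move}\,(i) gives $\theta\ge b>2$. So $s/\lambda$ is bounded away from zero by \eqref{eq:th1}, and $s\ge r>\delta$. Now Lemma~\ref{lem:move}\,(ii) and \eqref{eq:th2} give
$$rb\le\delta\theta\le\delta b+O(\delta s/\lambda^2)=\delta b+o(s/\lambda),$$
contrary to \eqref{eq:room}. Thus $s=0$, and $G_2$ is a star.
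\end{proof}

\begin{lemma}\label{lem:one}
If $G_1$ is not complete, then $G_2=K_1$ in case {\rm(I)}, and $G_2$ is complete in case {\rm(II)}.
\end{lemma}
\begin{proof}
Suppose otherwise. For each of $G_1,G_2$ we choose a triple $(w,i,j)$ of vertices whose entries have the same sign, such that $wi$ is an edge and $wj$ is not.
\begin{itemize}
\item For $G_1$, and for $G_2$ in case (II), let $w$ be the vertex outside the clique and let $i,j$ lie in the clique. Then $x_i-x_j=x_w/\lambda$.
\item For a star in case (I), let $w$ be its center and let $j$ be isolated. Then $x_i-x_j=x_w/\ell$.
\item For a triangle in case (I), let $j$ be isolated. Then $x_i=x_w$ and $x_i-x_j=2x_w/\ell$.
\end{itemize}
All these entries are at most $a$. In each case, therefore,
$$\gamma:=\frac{2x_w^2+x_i^2+x_j^2}{\rho+3}-x_w(x_i-x_j)\ge-o(a^2/\lambda).$$
For the triple of $G_1$ we have $x_i=a$, and so $\gamma\ge(1/2-o(1))a^2/\lambda$. Thus the two values satisfy $\gamma_1+\gamma_2>0$.

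Obtain $G'$ by adding $wj$ in one triple and deleting $wi$ in the other, and put $\Delta=A(G')-A(G)$. The vector $\Delta\xi$ is supported on four vertices, and principal submatrices of $S(G')$ of order four have all eigenvalues at least $-3$. Hence
$$\F\Big(G',\,\xi+\frac{2\Delta\xi}{\rho+3}\Big)\ge2\xi^\top\Delta\xi+\frac{4\|\Delta\xi\|^2}{\rho+3}.$$
The right sides for the two choices of $G'$ add up to $4(\gamma_1+\gamma_2)>0$, a contradiction.
\end{proof}

It remains to determine the orders of the cliques.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Consider case (I). If $G_2=K_1$, then $G=Q_e$. Otherwise $G_1$ is complete, and $G_2$ is a star or a triangle. Since $rc>0$, Lemma~\ref{lem:move}\,(iii) gives $n_2\le n_1$, and so $e_2<n_1$. Also $G_2\ne K_{1,3}$, because its word $YXXY$ is excluded by Lemma~\ref{lem:word}. Thus $G$ is the graph of Definition~\ref{def}\,(ii). Both outcomes contradict $G\notin{\cal G}_{n,e}$.

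In case (II), $G$ is the union of a clique and a quasi-complete graph. We describe such graphs by new parameters. For an integer $g\le h$ and $y\in g/2+\mathbb Z$ with $|y|\le g/2$, put
$$p=g/2+y,\quad q=g/2-y,\quad T_g=e-g(g-2)/4,$$
$$t=e-\tbinom p2-\tbinom q2=T_g-y^2,\quad \tau=t+y,\quad R=n-g-1,\quad\varphi=2\lambda-g.$$
Here $R\ge0$, and $\varphi\ge0$ by \eqref{eq:low}. Call $y$ {\em admissible} for $g$ if $0\le t\le q$, or equivalently if $t\ge0$ and $\tau\le g/2$. The words $Y^p$ and $Y^{q-t}XY^tX^R$ then give a graph of order $n$ and size $e$. For this graph, Lemma~\ref{lem:det} yields
\begin{equation}\label{eq:H}
L^2(u_1v_2+u_2v_1)=L\varphi+(R+1)\varphi^2/4-H(y)\ge0,
\end{equation}
where
$$H(y)=Ry^2+\tau^2-\frac RL\,(y-\varphi/2)\,t\,(\tau+\varphi/2).$$

From now on, let $g,y$ be parameters of $G$, with $t<q$. Equality holds in \eqref{eq:H} for $G$, so $y$ maximizes $H$ among the admissible values for $g$. By Lemma~\ref{lem:cases}, $p\sim q\sim\lambda$ and $R\le0.83\lambda$. From \eqref{eq:low} and \eqref{eq:H},
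$$y^2\le T_g\le(\varphi+1)\lambda,\qquad L\varphi\le0.83\lambda y^2+O(\lambda^2).$$
Hence $\varphi=O(1)$, $h-g=O(1)$, and $T_g=O(\lambda)$. All admissible values for any $g'$ with $g\le g'\le h$ are therefore $O(\sqrt\lambda)$.

\smallskip
{\em Step 1. We may assume that $y\ge0$.} If $t=0$, we can interchange $p$ and $q$. Suppose that $y<0<t$. Then $R>0$, since otherwise a component has order $q+1>(n+1)/2$. If $t\ge1-2y$, then $1-y$ is admissible with the same $\tau$, and
$$H(1-y)-H(y)=R(1-2y)\Big(1-\frac{(\tau+\varphi/2)(\tau+\varphi/2-1)}L\Big)>0,$$
because $1\le\tau+\varphi/2=\lambda-q+t\le\ell$. If $t<1-2y$, then $-y$ is admissible with the same $t$, and
$$H(-y)-H(y)=-2ty(2-Rt/L)>0.$$
Both inequalities are impossible.

\smallskip
{\em Step 2. If $y\ge2$, then $y-1$ and $y+1$ are not both admissible.} Let $1\le y_1<y_2$ be admissible, with corresponding values $t_i,\tau_i$, and put $W_i=t_i(\tau_i+\varphi/2)\ge0$. Since
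$$\tau_1-\tau_2=(y_2-y_1)(y_1+y_2-1)\ge\tfrac23(t_1-t_2),$$
we have $W_1-W_2=O(\tau_1^2-\tau_2^2)$. As $R(y_1-\varphi/2)/L=o(1)$, it follows that
\begin{equation}\label{eq:diff}
H(y_2)-H(y_1)=R(y_2-y_1)\Big(y_1+y_2-\frac{W_2}L\Big)-(1+o(1))(\tau_1^2-\tau_2^2).
\end{equation}
Suppose that $y\pm1$ are admissible. Let $y+j$ be the largest admissible value, and put $M=2y+j$. At $y+j$ the parameter $t$ is at most $2(y+j)$. So there $W=O(\lambda)$, and the value $\tau'$ of $\tau$ is at most $3(y+j)$. Applying \eqref{eq:diff} to $(y-1,y)$ and to $(y,y+j)$ gives
$$(1-o(1))\frac{4(y-1)}{2y-1}(\tau+y-1)\le R\le(1+o(1))\frac{M-1}M(\tau+\tau').$$
We have $\tau=\tau'+j(M-1)$, so $(\tau+y-1)/(\tau+\tau')$ decreases with $\tau'$. Using $\tau'\le3(y+j)$, we obtain
\begin{align*}
1+o(1)&\ge\frac{4(y-1)}{2y-1}\cdot\frac M{M-1}\cdot\frac{(j+2)M-1}{(j+3)M+2j}\\
&\ge\frac{4(y-1)}{2y-1}\cdot\frac{(j+2)M+j+1}{(j+3)M+2j}.
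\end{align*}
If $y\ge5/2$, the last two factors are at least $3/2$ and $3/4$. If $y=2$, then $M=j+4$, and they are at least $4/3$ and $17/22$. In both cases their product is at least $34/33$, a contradiction.

\smallskip
{\em Step 3. The value of $p$.} Suppose that $g=h$. Every value with $t\ge0$ is then admissible, because $t\ge q$ would give two cliques of total order $h+1$ with at most $e$ edges. By Step 2, either $y\le3/2$ or $y$ is the largest admissible value. So $p\in\{\lceil h/2\rceil,\lceil h/2\rceil+1,p_0\}$.

Suppose instead that $j=h-g\ge1$. The largest admissible value $y'$ for $h$ satisfies $y'^2=T_h+o(\lambda)=y^2+t-j\lambda+o(\lambda)$. Dividing \eqref{eq:H} by $L$, for $(g,y)$ and for $(h,y')$, gives
$$g+\frac{Ry^2+t^2}{\lambda^2}+o(1)=2\lambda\ge h+\frac{Ry'^2}{\lambda^2}-o(1).$$
Thus $t(t-R)\ge j\lambda(\lambda-R)-o(\lambda^2)$. Since $t\le\lambda$ and $R\le0.83\lambda$, we get $j=1$ and $t\sim\lambda$. In particular, $y+1$ is admissible.

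Now $p+q+1=h$, and $t<q$ says that $\binom p2+\binom{h-p}2>e$. As $p\ge\lfloor h/2\rfloor$, this implies $p>p_0$. If $y\le3/2$, then $p\le h/2+1\le p_0+1$. If $y\ge2$, then $y-1$ is not admissible by Step 2. This means that $\binom{p-1}2+\binom{q+2}2<e$, and again $p\le p_0+1$. Hence $p=p_0+1$.

In all cases $G\in{\cal G}_{n,e}$, which is the final contradiction.
\end{proof}

\begin{remark}\label{rem}\rm
Theorem~\ref{thm:main} does not hold for every $n$. For $n=20$ and $e=42$, the family ${\cal G}_{n,e}$ consists of $2K_7$, $K_8\cup Q_{14}$, $K_9\cup K_{1,6}$, and $Q_{42}$. By \eqref{eq:two}, the first has index $13$. For each of the other three, Lemma~\ref{lem:det} gives $\det(13I-S)>0$. Their second adjacency eigenvalues are less than $6$, so $S$ has at most one eigenvalue in $[13,\infty)$, and hence none. On the other hand, \eqref{eq:two} shows that $13$ is an eigenvalue of $S(K_9\cup K_4\cup7K_1)$. Thus some maximal graph lies outside ${\cal G}_{20,42}$.
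\end{remark}

\end{document}
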